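\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.75cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\mcu}{\mathcal{U}}
\newcommand{\mcv}{\mathcal{V}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tv}{\tilde{v}}
\newcommand{\tw}{\tilde{w}}
\newcommand{\hv}{\hat{v}}
\newcommand{\wtg}{\widetilde{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Singularity formation for the fractional Lane-Emden system]
{A short proof of singularity formation for minimal energy solutions to the fractional Lane-Emden system}
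\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Kim showed that, on a convex domain and for $p \ge 1$, minimal energy solutions to the spectral fractional Lane-Emden system
\[(-\Delta)^s u = v^p, \quad (-\Delta)^s v = u^q \text{ in } \Omega \quad \text{and} \quad u = v = 0 \text{ on } \pa\Omega\]
concentrate at an interior point as $(p,q)$ tends to the critical hyperbola, and they identified the normalized limits away from that point.
We give a short self-contained proof which needs neither convexity nor $p \ge 1$.
The uniform decay of the rescaled solutions comes from one elementary inequality for Riesz potentials,
and concentration at the boundary is excluded by comparing a solution with its own translate.
\end{abstract}

\maketitle

\section{Introduction}
Let $s \in (0,1)$ and $n > 2s$, and write $(-\Delta)^s$ for the spectral power of the Dirichlet Laplacian on a smooth bounded domain $\Omega \subset \R^n$.
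This paper concerns the system
\begin{equation}\label{eq-main}
\begin{cases}
(-\Delta)^s u = v^p, \quad (-\Delta)^s v = u^q &\text{in } \Omega,\\
u,\, v > 0 &\text{in } \Omega,\\
u = v = 0 &\text{in } \R^n \setminus \Omega
\end{cases}
\end{equation}
for pairs $(p,q)$ of positive numbers which are {\it subcritical}, meaning that
\begin{equation}\label{eq-ep}
\ep := \frac{1}{p+1} + \frac{1}{q+1} - \frac{n-2s}{n} > 0.
\end{equation}
By a solution we mean a positive critical point of
\[E_{p,q}(u,v) = \int_\Omega (-\Delta)^{\frac s2} u\, (-\Delta)^{\frac s2} v\, dx - \frac{1}{p+1}\int_\Omega |v|^{p+1} dx - \frac{1}{q+1}\int_\Omega |u|^{q+1} dx\]
on $(\mch^s \cap L^{q+1}) \times (\mch^s \cap L^{p+1})$, where $\mch^s$ is the form domain of $(-\Delta)^s$.
It has {\it minimal energy} if no solution gives a smaller value of $E_{p,q}$.

\medskip
For the single equation, the blow-up of such solutions as $\ep \to 0$ was described by Han \cite{H} and Rey \cite{R} when $s = 1$, and by Choi-Kim-Lee \cite{CKL} when $s < 1$.
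Guerra \cite{G} treated the system with $s = 1$, $p \ge 1$ and $\Omega$ convex.
Under the same two restrictions on $p$ and $\Omega$, Choi-Kim \cite{CK1} obtained the fractional result which is our subject.
Their decay estimate combines the Caffarelli-Silvestre extension, the Kelvin transform, the Stein-Weiss inequality and a Brezis-Kato argument,
and they keep the blow-up point away from $\pa\Omega$ by moving planes.
For $s = 1$, both restrictions were removed in Choi-Kim \cite{CK2}, after partial results of Choi \cite{C}.
That work dispenses with the Kelvin transform but still relies on weighted integral inequalities.
It excludes the boundary by local Pohozaev identities and fine estimates for the regular part of an iterated Green's function.
Our purpose is to prove the theorems of \cite{CK1} with none of these tools.

\medskip
Put $m = n-2s$. When letting $\ep \to 0$, we always fix
\begin{equation}\label{eq-p}
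\frac{2s}{m} < p < \frac{n+2s}{m}
\end{equation}
and let $q = q_\ep$ be given by \eqref{eq-ep}. Then $q_\ep$ increases to a limit $q_0 > p$. We set
\[a = \frac{q_0+1}{q_0}, \quad b = \frac{p+1}{p}, \quad K(x) = \frac{g_{n,s}}{|x|^{m}}, \quad g_{n,s} = \frac{\Gamma(m/2)}{4^s \pi^{n/2}\Gamma(s)}.\]
The Hardy-Littlewood-Sobolev inequality (see \cite{Li}) provides a largest number $S > 0$ such that
\begin{equation}\label{eq-hls}
\|K * f\|_{p+1} \le S^{-1}\|f\|_a \quad \text{and} \quad \|K * h\|_{q_0+1} \le S^{-1}\|h\|_b
\end{equation}
for all $f \in L^a(\R^n)$ and $h \in L^b(\R^n)$.
The two inequalities are dual to each other, so they have the same best constant. We assume nothing about their extremal functions.

The first two theorems are \cite[Theorems 1.1 and 1.2]{CK1}. They are needed for the main result, so we prove them as well.

\begin{thm}\label{thm-1}
If $(p,q)$ is subcritical and $pq \ne 1$, then \eqref{eq-main} has a minimal energy solution, and all solutions are continuous on $\R^n$.
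Under \eqref{eq-p}, any minimal energy solutions $(u_\ep, v_\ep)$ with $q = q_\ep$ satisfy
\[\frac{\|(-\Delta)^s u_\ep\|_{L^b(\Omega)}}{\|u_\ep\|_{L^{q_\ep+1}(\Omega)}} \to S
\quad \text{and} \quad E_{p,q_\ep}(u_\ep,v_\ep) \to \frac{2s}{n} S^{\frac{n}{2s}} \quad \text{as } \ep \to 0.\]
\end{thm}
\noindent The condition $pq \ne 1$ holds for small $\ep$. It is left implicit in \cite{CK1}; for $p = q = 1$, say, \eqref{eq-main} is an eigenvalue problem and in general has no solution.

From now on $(u_\ep, v_\ep)$ is a family of minimal energy solutions, and $x_\ep$ is a maximum point of $u_\ep$. For $\ep \ge 0$ let
\[\alpha_\ep = \frac{2s(p+1)}{pq_\ep-1} \quad \text{and} \quad \beta_\ep = \frac{2s(q_\ep+1)}{pq_\ep-1},
\quad \text{so that} \quad \beta_0 = \frac{n}{p+1}, \quad \alpha_0 = m - \beta_0.\]
Define $\lambda_\ep = u_\ep(x_\ep)^{1/\alpha_\ep}$ and, on $\R^n$,
\[\tu_\ep = \lambda_\ep^{-\alpha_\ep} u_\ep(\lambda_\ep^{-1} \cdot + x_\ep), \quad
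\tv_\ep = \lambda_\ep^{-\beta_\ep} v_\ep(\lambda_\ep^{-1} \cdot + x_\ep), \quad \tw_\ep = \tu_\ep^{q_\ep}.\]

\begin{thm}\label{thm-2}
Assume \eqref{eq-p}.
\begin{enumerate}
\item As $\ep \to 0$, we have $\lambda_\ep \dist(x_\ep, \pa\Omega) \to \infty$ and $\lambda_\ep^\ep \to 1$.
\item Every sequence $\ep \to 0$ has a subsequence along which $\tw_\ep$ converges in $L^a(\R^n)$ to a positive extremal function $W$ of the first inequality in \eqref{eq-hls}.
Along it, $\int_{\R^n} |\tw_\ep - W|^{(q_\ep+1)/q_\ep} dx \to 0$.
\end{enumerate}
\end{thm}

Let $G$ be Green's function of $(-\Delta)^s$ in $\Omega$. For $p < n/m$, let $\wtg(x,y) = \int_\Omega G(x,z)\, G^p(z,y)\, dz$,
which solves $(-\Delta_x)^s \wtg = G^p$ with zero boundary values.
The main result is \cite[Theorem 1.3]{CK1}, without its hypotheses that $\Omega$ be convex and $p \ge 1$.

\begin{thm}\label{thm-3}
Let $\Omega$ be any smooth bounded domain and assume \eqref{eq-p}. Then
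\[\liminf_{\ep \to 0} \dist(x_\ep, \pa\Omega) > 0.\]
Every sequence $\ep \to 0$ has a subsequence along which $x_\ep \to x_0 \in \Omega$,
\[\lambda_\ep^{\alpha_0} v_\ep \to C_1 G(\cdot,x_0) \quad \text{and} \quad
\begin{cases}
\lambda_\ep^{\beta_0} u_\ep \to C_2 G(\cdot,x_0) &\text{if } p > \frac{n}{n-2s},\\[2pt]
\frac{\lambda_\ep^{\beta_0}}{\log\lambda_\ep} u_\ep \to C_3 G(\cdot,x_0) &\text{if } p = \frac{n}{n-2s},\\[2pt]
\lambda_\ep^{p\alpha_0} u_\ep \to C_4 \wtg(\cdot,x_0) &\text{if } p < \frac{n}{n-2s},
\end{cases}\]
uniformly on $\overline\Omega \setminus B(x_0,r)$ for each $r > 0$. With $W$ as in Theorem \ref{thm-2}, the constants are the positive numbers
\[C_1 = \int_{\R^n} W dx, \quad C_2 = \int_{\R^n} (K*W)^p dx, \quad C_3 = (g_{n,s}C_1)^p\, |\ms^{n-1}|, \quad C_4 = C_1^p.\]
\end{thm}
\noindent The statement in \cite{CK1} does not mention subsequences, and it describes the constants as depending only on $n, s, p, \Omega$.
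Its proof, however, takes $x_0$ and $W$ to be limits along a subsequence and computes the same four constants from $W$.
We have made this reading explicit, as is done for $s = 1$ in \cite{CK2}.
Uniqueness of $x_0$ or $W$ is proved neither in \cite{CK1} nor here.
In an annulus $x_0$ is not unique, by symmetry, and the uniqueness theorems for $W$ that we know of \cite{HV, Lu} require $2s \ge 2$.

\medskip
Two arguments account for the simplification.
The first is Lemma \ref{lem-key}. It bounds a weighted supremum of a Riesz potential by a weighted supremum of its density times a scale invariant norm.
Applied once to each equation, it gives the sharp decay of $\tv_\ep$ for all $p$, with no iteration and no division into cases.
The second is Proposition \ref{prop-int}. The pair $(u_\ep^{q_\ep}, v_\ep^p)$ maximizes the bilinear form with kernel $G = K - H$, and the part with kernel $K$ is translation invariant.
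Hence translating the pair cannot decrease the part with kernel $H$. Rough bounds on $H$ then keep $x_\ep$ away from $\pa\Omega$.

Several ingredients are due to others.
The dual variational problem of Section \ref{sec-3}, the idea of showing that the blow-up limit saturates \eqref{eq-hls}, and the three cases of Section \ref{sec-6} come from \cite{CK1}.
Absorbing a term whose critical norm is small goes back to Brezis-Kato \cite{BK}. It is used in integral norms in \cite{G, CK1, CK2} and, for entire solutions, in V\'etois \cite{V}.
The two halves of \eqref{eq-interp} below are interpolation inequalities of the classical types of Hedberg \cite{He} and Carlson \cite{Ca}.
For the single local equation, Flucher-Wei \cite{FW} located the blow-up point by an energy comparison based on asymptotic expansions; our comparison needs no expansion.

\medskip
Section \ref{sec-2} collects what we use about $G$. Theorems \ref{thm-1} and \ref{thm-2} are proved in Sections \ref{sec-3} and \ref{sec-4}.
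Section \ref{sec-5} contains the two arguments just described, and Section \ref{sec-6} finishes the proof of Theorem \ref{thm-3}.

\bigskip
\noindent \textbf{Notations.}

\noindent - Functions on $\Omega$ are extended by zero, $\|\cdot\|_r$ is the norm of $L^r(\R^n)$, and integrals with no indicated domain are over the whole space.

\noindent - $B(x,r)$ is an open ball, $B_r = B(0,r)$, $\chi_B$ is the indicator function of $B$, and $d(x) = \dist(x, \R^n \setminus \Omega)$.

\noindent - A kernel and its integral operator have the same name; thus $Gf(x) = \int G(x,y)f(y)\,dy$.

\noindent - The letters $c$ and $C$ denote positive constants independent of $\ep$.

\section{Preliminaries}\label{sec-2}
\subsection{The spectral fractional Laplacian}
Let $(\Lambda_k, e_k)$ be the Dirichlet eigenpairs of $-\Delta$ in $\Omega$, with $e_k$ orthonormal.
Then $(-\Delta)^s e_k = \Lambda_k^s e_k$, and $\mch^\tau$ consists of the sums $\sum c_k e_k$ with $\sum \Lambda_k^\tau c_k^2 < \infty$.

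Let $\Phi_t(x) = (4\pi t)^{-n/2} e^{-|x|^2/4t}$, and let $\Phi^\Omega_t(x,y)$ be the Dirichlet heat kernel, extended by zero.
We use its standard properties (see \cite{D}). It is symmetric, continuous in $(t,x,y)$, positive on $\Omega \times \Omega$, at most $\Phi_t(x-y)$, and it has the semigroup property.
For $x \in \Omega$, the difference $\Phi_t(x-y) - \Phi_t^\Omega(x,y)$ solves the heat equation in $(t,y) \in (0,\infty) \times \Omega$ with zero initial data.

Since $\Gamma(s)\Lambda^{-s} = \int_0^\infty e^{-\Lambda t} t^{s-1} dt$, the kernel $G$ of $(-\Delta)^{-s}$ and its regular part $H$ are
\[G(x,y) = \frac{1}{\Gamma(s)} \int_0^\infty \Phi^\Omega_t(x,y)\, t^{s-1} dt, \quad
H(x,y) = \frac{1}{\Gamma(s)} \int_0^\infty \left[\Phi_t(x-y) - \Phi^\Omega_t(x,y)\right] t^{s-1} dt\]
(cf. \cite{CSt}). These are nonnegative symmetric kernels on $\R^n \times \R^n$, and
\[G(x,y) + H(x,y) = K(x-y).\]
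The kernel $G$ is positive on $\Omega \times \Omega$ and zero elsewhere. By dominated convergence it is continuous off the diagonal.

\subsection{Estimates for Green's function}
As $\Omega$ is smooth and bounded,
\begin{equation}\label{eq-ext}
|B(\zeta,r) \setminus \Omega| \ge c r^n \quad \text{for all } \zeta \in \pa\Omega \text{ and } r > 0.
\end{equation}

\begin{lem}\label{lem-H}
\begin{enumerate}
\item $H(x,y) \le C d(x)^{-m}$ for $x \in \Omega$ and $y \in \R^n$.
\item $H(x,y) \ge c\, d(\xi)^{-m}$ for $\xi \in \Omega$ and $x, y \in B(\xi, d(\xi))$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $d = d(x)$. For $y \notin \Omega$ we have $\Phi_t(x-y) \le C|x-y|^{-n} \le Cd^{-n}$.
By the maximum principle, $\Phi_t(x-y) - \Phi_t^\Omega(x,y) \le Cd^{-n}$ for all $y$. This difference is also at most $Ct^{-n/2}$.
Use the first bound for $t < d^2$ and the second for $t > d^2$.

(2) Write $d = d(\xi)$, and pick $\zeta \in \pa\Omega$ with $|\zeta - \xi| = d$. For $d^2 \le t \le 2d^2$, the semigroup property and \eqref{eq-ext} give
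\[\Phi_{2t}(x-y) - \Phi^\Omega_{2t}(x,y) \ge \int_{B(\zeta,d) \setminus \Omega} \Phi_t(x-z)\Phi_t(z-y)\, dz \ge c d^{-n}.\]
Multiply by $t^{s-1}$ and integrate over this range of $t$.
\end{proof}

Multiplying $G$ by a continuous cut-off function of $|x-y|$, we can write, for any $\delta > 0$,
\begin{equation}\label{eq-split}
G = G^\delta + R^\delta \quad \text{with} \quad G^\delta \in C_c(\R^n \times \R^n) \quad \text{and} \quad 0 \le R^\delta(x,y) \le (K\chi_{B_\delta})(x-y).
\end{equation}

\begin{lem}\label{lem-cpt}
If $r_0, r_1 \in [1,\infty]$ and $1/r_0 - 1/r_1 < 2s/n$, then $G: L^{r_0}(\Omega) \to L^{r_1}(\Omega)$ is compact.
If $f$ is bounded, then $Gf$ is continuous on $\R^n$.
\end{lem}
\begin{proof}
By the Arzel\`a-Ascoli theorem, $G^\delta$ maps $L^1(\Omega)$ compactly into the bounded continuous functions on $\R^n$.
Define $k \in [1,n/m)$ by $1 - 1/k = \max\{0, 1/r_0 - 1/r_1\}$.
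Young's inequality bounds the norm of $R^\delta: L^{r_0} \to L^{r_1}$ by $C\|K\chi_{B_\delta}\|_k$, which tends to $0$ with $\delta$.
Both claims follow, the second by taking $r_0 = r_1 = \infty$.
\end{proof}

\section{Proof of Theorem \ref{thm-1}}\label{sec-3}
\begin{lem}\label{lem-reg}
Let $(p,q)$ be subcritical. A positive pair $(u,v) \in L^{q+1}(\Omega) \times L^{p+1}(\Omega)$ is a solution to \eqref{eq-main} if and only if
\begin{equation}\label{eq-int}
u = Gv^p \quad \text{and} \quad v = Gu^q.
\end{equation}
In that case $u$ and $v$ are continuous on $\R^n$.
\end{lem}
\begin{proof}
For a solution, testing the equations with $e_k$ shows that the integrable functions $u - Gv^p$ and $v - Gu^q$ are orthogonal to every $e_k$. Hence they vanish.

Conversely, assume \eqref{eq-int}, and suppose that $u \in L^{1/\theta}$ for some $\theta \in [0, \frac{1}{q+1}]$.
If $q\theta < 2s/n$, then $v$ and $u$ are bounded by Lemma \ref{lem-cpt}.
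Otherwise, two applications of that lemma give $u \in L^{1/\theta'}$ for every $\theta' \ge 0$ with
\[\theta' > \ell(\theta) := p\left(q\theta - \tfrac{2s}{n}\right) - \tfrac{2s}{n}.\]
The affine function $\theta - \ell(\theta)$ equals $2s(p+1)/n$ at $0$ and $(p+1)\ep$ at $\frac{1}{q+1}$, so it has a positive lower bound in between.
After finitely many steps, $u$ and $v$ are therefore bounded. Then they are continuous, belong to $\mch^{2s}$ and satisfy \eqref{eq-main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Let $\Theta$ be the norm of $G: L^{(q+1)/q}(\Omega) \to L^{p+1}(\Omega)$, and let
\[\sigma = \frac{q}{q+1} - \frac{1}{p+1} = \frac{2s}{n} - \ep = \frac{pq-1}{(p+1)(q+1)} \ne 0.\]
For any solution, the symmetry of $G$ gives $\int u^{q+1} = \int v^{p+1} =: M$. Consequently
\[E_{p,q}(u,v) = \sigma M \quad \text{and} \quad M^{-\sigma} = \frac{\|Gu^q\|_{p+1}}{\|u^q\|_{(q+1)/q}} \le \Theta.\]
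For either sign of $\sigma$, it follows that $E_{p,q}(u,v) \ge \sigma\Theta^{-1/\sigma}$, with equality exactly when $M^{-\sigma} = \Theta$.

By Lemma \ref{lem-cpt} and the positivity of $G$, the norm $\Theta$ is attained at some $w \ge 0$.
Its Euler-Lagrange equation says that $G(Gw)^p$ is a positive multiple of $w^{1/q}$. As $pq \ne 1$, we can multiply $w$ by a constant to make the two equal.
Then $(w^{1/q}, Gw)$ is a solution with $M^{-\sigma} = \Theta$.
Thus minimal energy solutions exist, and each of them satisfies $M^{-\sigma} = \Theta$, or equivalently
\begin{equation}\label{eq-max}
\iint u^q(x)\, G(x,y)\, v^p(y)\, dxdy = \Theta\, \|u^q\|_{(q+1)/q} \|v^p\|_b.
\end{equation}

Now let $q = q_\ep$, and write $\Theta_\ep$, $M_\ep$ and $\sigma_\ep$.
H\"older's inequality gives $\|f\|_a \le |\Omega|^\ep \|f\|_{(q_\ep+1)/q_\ep}$ for functions on $\Omega$. Since $G \le K$, we get $\Theta_\ep \le |\Omega|^\ep S^{-1}$.
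For the opposite bound, take $\xi \in \Omega$ and nonzero $f, h \in C_c^\infty(\R^n)$.
Test $G$ with $\rho^{n/a} f(\rho(\cdot - \xi))$ and $\rho^{n/b} h(\rho(\cdot - \xi))$ for a fixed large $\rho$.
The product of their $L^1$-norms is $C\rho^{-m}$, and $H$ is bounded near $(\xi,\xi)$. Hence
\[\|f\|_a \|h\|_b \liminf_{\ep \to 0} \Theta_\ep \ge \int h\, (K*f)\, dx - C\rho^{-m}.\]
Letting $\rho \to \infty$ and optimizing in $f$ and $h$, we conclude that
\begin{equation}\label{eq-M}
\Theta_\ep \to S^{-1} \quad \text{and} \quad M_\ep = \Theta_\ep^{-1/\sigma_\ep} \to S^{\frac{n}{2s}}.
\end{equation}
The two quantities in the theorem are $M_\ep^{\sigma_\ep} = \Theta_\ep^{-1}$ and $\sigma_\ep M_\ep$, so their limits are as stated.
\end{proof}

\section{Proof of Theorem \ref{thm-2}}\label{sec-4}
The exponents satisfy $0 < \alpha_0 < \beta_0 < m$ by \eqref{eq-p}, as well as
\[\alpha_\ep q_\ep = \beta_\ep + 2s, \quad \beta_\ep p = \alpha_\ep + 2s, \quad \frac na = \beta_0 + 2s, \quad
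c\ep \le \beta_\ep - \beta_0 \le C\ep, \quad 0 \le q_0 - q_\ep \le C\ep.\]
Let $\Omega_\ep = \lambda_\ep(\Omega - x_\ep)$, and let $D_\ep = \lambda_\ep d(x_\ep)$ be the distance from $0$ to $\pa\Omega_\ep$.
The kernels $G_\ep$ and $H_\ep$ of $\Omega_\ep$ are rescalings of $G$ and $H$, so \eqref{eq-ext} and Lemma \ref{lem-H} hold for $\Omega_\ep$ with the same constants. We have
\[\tu_\ep = G_\ep \tv_\ep^p \le K * \tv_\ep^p, \quad \tv_\ep = G_\ep \tw_\ep \le K * \tw_\ep \quad \text{and} \quad 0 \le \tu_\ep \le \tu_\ep(0) = 1.\]

The next observation takes the place of regularity theory.
\begin{lem}\label{lem-weak}
Let $1 < r < n/(2s)$. If $f_k$ is bounded in $L^\infty(\R^n)$ and converges weakly to $f$ in $L^r(\R^n)$,
then $K*f_k$ is uniformly bounded and converges to $K*f$ at every point.
\end{lem}
\begin{proof}
The function $K\chi_{B_\delta}$ has $L^1$-norm $C\delta^{2s}$, and $K - K\chi_{B_\delta}$ belongs to the dual of $L^r$.
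\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
From $M_\ep \le |\Omega| \lambda_\ep^{\alpha_\ep(q_\ep+1)}$ we get $\lambda_\ep \ge c$. Scaling, H\"older's inequality and \eqref{eq-M} then give
\begin{equation}\label{eq-upper}
\|\tw_\ep\|_a \le \lambda_\ep^{\beta_0 - \beta_\ep} |\Omega|^\ep M_\ep^{\frac{q_\ep}{q_\ep+1}}, \quad \text{and so} \quad
\limsup_{\ep \to 0} \|\tw_\ep\|_a^a \le S^{\frac{n}{2s}}.
\end{equation}
Given a sequence $\ep \to 0$, pass to a subsequence with $\tw_\ep \rightharpoonup W$ in $L^a$. Then $0 \le W \le 1$. Put
\[\mcv = K*W \quad \text{and} \quad \mcu = K*\mcv^p.\]
By Lemma \ref{lem-weak} and \eqref{eq-hls}, the functions $(K*\tw_\ep)^p$ are bounded in $L^\infty \cap L^b$ and converge pointwise to $\mcv^p$, hence also weakly in $L^b$.
A second use of the lemma yields
\[\tu_\ep \le K*(K*\tw_\ep)^p \to \mcu \quad \text{at every point.}\]
In particular $\mcu(0) \ge 1$, so $W \not\equiv 0$ and $\mcu > 0$ everywhere.
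Moreover $\limsup \tw_\ep \le \mcu^{q_0}$, and Fatou's lemma on bounded sets shows that $W \le \mcu^{q_0}$ a.e. Therefore
\begin{equation}\label{eq-chain}
\|W\|_a^{1/q_0} \le \|\mcu\|_{q_0+1} \le S^{-1}\|\mcv\|_{p+1}^p \le S^{-(p+1)}\|W\|_a^p.
\end{equation}
Since $p - 1/q_0 = (2s/n)(p+1)a$, this means that $\|W\|_a^a \ge S^{n/(2s)}$.

By \eqref{eq-upper} and weak lower semicontinuity, we must have $\lim \|\tw_\ep\|_a^a = \|W\|_a^a = S^{n/(2s)}$.
Thus $\tw_\ep \to W$ strongly in $L^a$, by uniform convexity.
The first inequality in \eqref{eq-upper} forces $\lambda_\ep^{\beta_0-\beta_\ep} \to 1$, that is, $\lambda_\ep^\ep \to 1$.
Equality holds throughout \eqref{eq-chain}, so $W$ is extremal and $W = \mcu^{q_0} > 0$ a.e.
The last claim in (2) holds because $|\tw_\ep - W| \le 1$ and $(q_\ep+1)/q_\ep > a$.

Finally, $\tw_\ep$ vanishes outside $\Omega_\ep$ while its strong limit is positive. Hence $|B_R \setminus \Omega_\ep| \to 0$ for each $R$.
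But $|B_{D_\ep+1} \setminus \Omega_\ep| \ge c$ by \eqref{eq-ext}. So $D_\ep \to \infty$, and in particular $\lambda_\ep \to \infty$.
As the original sequence was arbitrary, (1) holds for the whole family.
\end{proof}

\section{Decay and Location of the Rescaled Solutions}\label{sec-5}
In this section and the next, $\ep$ is small and runs along a sequence as in Theorem \ref{thm-2} (2).

\subsection{A uniform decay estimate}
For a function $\phi \ge 0$ on $\R^n$, write $[\phi]_\tau = \sup_{x} |x|^\tau \phi(x)$.

\begin{lem}\label{lem-key}
Let $0 < \gamma < m$ and $1 < t \le m/\gamma$. Then
\[\left(K * \phi^{\gamma+2s}\right)(x) \le C\, \|\phi\|_n^{2s}\, [\phi]_t^\gamma\, |x|^{-t\gamma} \quad \text{for all } x \ne 0\]
and all measurable $\phi \ge 0$, where $C$ depends only on $n, s, \gamma, t$.
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{eq-interp}
\int |y|^{\tau\gamma - m} \phi^{\gamma+2s}(y)\, dy \le C \|\phi\|_n^{2s} [\phi]_\tau^\gamma \quad \text{for } \tau = 0 \text{ and } \tau = t.
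\end{equation}
Replacing $\phi$ by $c\phi(\rho\,\cdot)$ multiplies both sides by $c^{\gamma+2s}\rho^{-\tau\gamma-2s}$.
As $\tau \ne 1$, we may therefore assume that $\|\phi\|_n = [\phi]_\tau = 1$.
The integrand is then at most $|y|^{-m-2s\tau}$, which is integrable on $B_1$ if $\tau = 0$ and outside $B_1$ if $\tau = t$.
On the complementary region, $|y|^{\tau\gamma-m}$ belongs to $L^{n/(m-\gamma)}$, while $\phi^{\gamma+2s}$ has norm $1$ in the dual space $L^{n/(\gamma+2s)}$.
This proves \eqref{eq-interp}.

Now split the convolution at $|y| = |x|/2$.
For $|y| \ge |x|/2$ we have $\phi(y) \le C[\phi]_t |x|^{-t}$, and we apply \eqref{eq-interp} with $\tau = 0$ to this part of $\phi$, taking $x$ as the origin.
For $|y| < |x|/2$ we have $K(x-y) \le C|x|^{-m} \le C|x|^{-t\gamma}|y|^{t\gamma-m}$, and we apply \eqref{eq-interp} with $\tau = t$.
\end{proof}

\begin{prop}\label{prop-decay}
Let $\mu = m + 2sm/\beta_0$, which is greater than $n$. Then
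\[\tv_\ep(x) \le C(1+|x|)^{-m} \quad \text{and} \quad \tw_\ep(x) \le C(1+|x|)^{-\mu} \quad \text{for all } x \in \R^n.\]
\end{prop}
\begin{proof}
Take $t = m/\beta_0 > 1$. Lemma \ref{lem-key} applies with this $t$ for both $\gamma = \alpha_0$ and $\gamma = \beta_0$. Define $\phi$ and $\psi$ by
\[\tw_\ep = \phi^{\beta_0+2s} \quad \text{and} \quad \tv_\ep = \psi^{\beta_0},
\quad \text{so that} \quad \phi^n = \tw_\ep^a, \quad \psi^n = \tv_\ep^{p+1}, \quad \psi^{\alpha_0+2s} = \tv_\ep^p.\]
By \eqref{eq-hls}, $\|\psi\|_n \le C$. The number $A = [\psi]_t$ is finite, because $\tv_\ep$ is bounded and has compact support. We must bound it independently of $\ep$.

The lemma with $\gamma = \alpha_0$ gives $\tu_\ep \le K*\tv_\ep^p \le C(A|x|^{-t})^{\alpha_0}$. Since $\beta_0 + 2s = \alpha_0 q_0$, it follows that
\[\phi(x) \le C\left(A|x|^{-t}\right)^{q_\ep/q_0} \le C(1+A)\,|x|^{-t}\, |x|^{t(1-q_\ep/q_0)}.\]
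On the support of $\phi$ we have $|x| \le C\lambda_\ep$, so the last factor is at most $(C\lambda_\ep)^{C\ep} \le C$. Thus
\begin{equation}\label{eq-phi}
[\phi]_t \le C(1+A).
\end{equation}

Next, $\tw_\ep \le \chi_{B_R} + \tw_\ep\chi_{\R^n \setminus B_R}$ for any $R > 0$, and $K*\chi_{B_R} \le C_R|x|^{-m}$.
The lemma with $\gamma = \beta_0$, applied to $\phi\chi_{\R^n \setminus B_R}$, and \eqref{eq-phi} yield
\[A^{\beta_0} = \sup_x |x|^m \tv_\ep(x) \le C_R + C \left(\int_{\R^n \setminus B_R} \tw_\ep^a\, dx\right)^{\frac{2s}{n}} \left(1 + A^{\beta_0}\right)\]
with $C$ independent of $R$. As $\tw_\ep$ converges in $L^a$, one choice of $R$ makes the coefficient of $1 + A^{\beta_0}$ at most $1/2$ for all $\ep$.
Hence $A \le C$, and $[\phi]_t \le C$ by \eqref{eq-phi}. These are the required bounds for $|x| \ge 1$, since $t(\beta_0+2s) = \mu$.
For $|x| \le 1$, recall that $\tw_\ep \le 1$ and that $\tv_\ep \le K*\tw_\ep \le C$ by Lemma \ref{lem-weak}.
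\end{proof}

The bound on $\tw_\ep$ is integrable, so $\tw_\ep \to W$ in $L^1$. Together with Lemma \ref{lem-H} (1), this gives
\begin{equation}\label{eq-inner}
\int \tw_\ep\, dx \to C_1 \in (0,\infty) \quad \text{and} \quad |\tv_\ep - K*\tw_\ep| = H_\ep \tw_\ep \le CD_\ep^{-m} \quad \text{in } B_{D_\ep/2}.
\end{equation}

\subsection{The concentration point is interior}
\begin{prop}\label{prop-int}
We have $d(x_\ep) \ge c$.
\end{prop}
\begin{proof}
Write $\lambda = \lambda_\ep$, $D = D_\ep$ and $L = \lambda \diam\Omega$, so that $B_D \subset \Omega_\ep \subset B_L$. Our task is to bound $L/D$.

Fix a ball $B(\xi, 2\rho) \subset \Omega$. Translate $u_\ep^{q_\ep}$ and $v_\ep^p$ by $\xi - x_\ep$ and restrict them to $\Omega$.
This does not increase their norms, so by the definition of $\Theta$ it does not increase the left-hand side of \eqref{eq-max}.
Substitute $G = K - H$, cancel the two equal terms containing $K$, and rescale. With $z = \lambda(\xi - x_\ep)$, we obtain
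\begin{equation}\label{eq-comp}
\iint \tw_\ep(x)\, H_\ep(x,y)\, \tv_\ep^p(y)\, dxdy \le \iint \tw_\ep(x)\, H_\ep(x+z,y+z)\, \tv_\ep^p(y)\, dxdy.
\end{equation}
We estimate both sides in terms of $N = \int_{B_D} \tv_\ep^p\, dx$.

\medskip \noindent \textbf{The left-hand side.}
Since $\int_{B_1} \tw_\ep \ge c$, Lemma \ref{lem-H} (2) shows that it is at least $cD^{-m}N$.
We also need a lower bound for $N$. If $0 < \theta < 1/2$ and $\theta D \ge 1$, then \eqref{eq-inner} gives
$\tv_\ep \ge c(\theta D)^{-m} - CD^{-m}$ in $B_{\theta D}$. Fixing $\theta$ small and recalling that $D \to \infty$, we find
\begin{equation}\label{eq-N}
N \ge cD^{n-mp}.
\end{equation}

\medskip \noindent \textbf{The right-hand side.}
If $|y| \le \rho\lambda$, then $H_\ep(x+z,y+z) \le CL^{-m}$ by Lemma \ref{lem-H} (1) and symmetry.
If $|y| > \rho\lambda$, we use $\tv_\ep^p(y) \le CL^{-mp}$, $H_\ep \le K$ and $\int_{B_L} K(x-y)\,dy \le CL^{2s}$.
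By Proposition \ref{prop-decay}, the right-hand side is thus at most
\[CL^{-m}\int \tv_\ep^p\, dy + CL^{2s-mp} \le CL^{-m}\left(N + \int_D^L r^{n-mp}\, \frac{dr}{r} + L^{n-mp}\right).\]
The condition $p > 2s/m$ says that $n - mp < m$, so we can fix $\kappa$ with $\max\{0, n-mp\} < \kappa < m$.
By \eqref{eq-N}, $r^{n-mp} \le CN(r/D)^\kappa$ for $r \ge D$. Hence the last display is at most $CL^{-m}N(L/D)^\kappa$.

\medskip
Inserting the two estimates into \eqref{eq-comp} gives $(L/D)^{m-\kappa} \le C$.
\end{proof}

\section{Limits away from the Singularity}\label{sec-6}
Passing to a further subsequence, we may assume by Proposition \ref{prop-int} that $x_\ep \to x_0 \in \Omega$.

\begin{lem}\label{lem-conv}
Let $F_\ep \ge 0$ be bounded functions which converge weakly, as measures on $\overline\Omega$, to a finite measure $\nu$.
Suppose that, for each $r > 0$, they are bounded outside $B(x_0,r)$ uniformly for small $\ep$.
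Then $GF_\ep \to G\nu$ uniformly on $\overline\Omega \setminus B(x_0,r)$ for each $r > 0$.
\end{lem}
\begin{proof}
Use \eqref{eq-split} with $\delta < r/2$. The functions $G^\delta F_\ep$ are equicontinuous and converge pointwise to $G^\delta\nu$, hence uniformly.
Outside $B(x_0,r)$, both $R^\delta F_\ep$ and $R^\delta\nu$ are at most $C_r\delta^{2s}$.
\end{proof}

\begin{lem}\label{lem-mass}
Let $I_\ep = \int \tv_\ep^p\, dx$. If $mp > n$, then $I_\ep \to C_2$. If $mp = n$, then $I_\ep/\log\lambda_\ep \to C_3$.
\end{lem}
\begin{proof}
By \eqref{eq-inner} and Lemma \ref{lem-weak}, $\tv_\ep \to K*W$ pointwise. The first claim follows from Proposition \ref{prop-decay} and dominated convergence.

Let $mp = n$. By Proposition \ref{prop-decay}, the regions $|x| < 1$ and $\lambda_\ep < |x| < C\lambda_\ep$ contribute $O(1)$ to $I_\ep$.
In the region between them we substitute $x = r\omega$ with $r = \lambda_\ep^\tau$, and get
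\[\frac{I_\ep}{\log\lambda_\ep} = \int_0^1 \int_{\ms^{n-1}} \left(r^m \tv_\ep(r\omega)\right)^p d\omega\, d\tau + o(1),\]
where the integrand is uniformly bounded. For fixed $\tau \in (0,1)$ we have $r \to \infty$, and $r/D_\ep \to 0$ by Proposition \ref{prop-int}. So \eqref{eq-inner} gives
\[r^m\tv_\ep(r\omega) = \int K(\omega - y)\, r^n\tw_\ep(ry)\, dy + o(1) \to g_{n,s}C_1,\]
because $r^n\tw_\ep(ry)$ is at most $Cr^{n-\mu}|y|^{-\mu}$ and its total mass tends to $C_1$. Dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}]
Every sequence $\ep \to 0$ has a subsequence to which Proposition \ref{prop-int} applies, so $\liminf d(x_\ep) > 0$.
Below, convergence of functions is uniform on $\overline\Omega \setminus B(x_0,r)$ for each $r > 0$.
Since $\lambda_\ep^\ep \to 1$, we may replace $\beta_\ep$ by $\beta_0$ in any normalizing power of $\lambda_\ep$.

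Let $F_\ep = \lambda_\ep^n \tw_\ep(\lambda_\ep(\cdot - x_\ep))$ and
\[\hv_\ep = \lambda_\ep^{m-\beta_\ep} v_\ep = \lambda_\ep^m \tv_\ep(\lambda_\ep(\cdot - x_\ep)) = GF_\ep.\]
By Proposition \ref{prop-decay},
\begin{equation}\label{eq-outer}
F_\ep(x) \le C\lambda_\ep^{n-\mu}|x-x_\ep|^{-\mu} \quad \text{and} \quad \hv_\ep(x) \le C|x-x_\ep|^{-m}.
\end{equation}
As $\int F_\ep \to C_1$, we see that $F_\ep \rightharpoonup C_1\delta_{x_0}$.
Lemma \ref{lem-conv} gives $\hv_\ep \to C_1G(\cdot,x_0)$, which is the assertion for $v_\ep$ because $m - \beta_0 = \alpha_0$.
For $u_\ep$ we use the identity
\[\lambda_\ep^{p(m-\beta_\ep)} u_\ep = G\hv_\ep^p.\]

\medskip \noindent \textsc{Case 1.} Let $mp < n$. By \eqref{eq-outer}, the functions $\hv_\ep^p$ are uniformly integrable, so they converge to $C_1^pG^p(\cdot,x_0)$ in $L^1(\Omega)$.
Lemma \ref{lem-conv} yields $\lambda_\ep^{p\alpha_0}u_\ep \to C_1^p\wtg(\cdot,x_0)$.

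\medskip \noindent \textsc{Case 2.} Let $mp \ge n$. By Lemma \ref{lem-mass}, $\int \hv_\ep^p = \lambda_\ep^{mp-n}I_\ep \to \infty$,
whereas $\hv_\ep^p$ stays bounded away from $x_0$ by \eqref{eq-outer}.
Hence $\hv_\ep^p/\int \hv_\ep^p \rightharpoonup \delta_{x_0}$, and Lemma \ref{lem-conv} yields
\[I_\ep^{-1}\lambda_\ep^{n-p\beta_\ep} u_\ep \to G(\cdot,x_0).\]
Since $n - p\beta_0 = \beta_0$, the two limits in Lemma \ref{lem-mass} give the two remaining assertions.
\end{proof}

\begin{rmk}
(1) Taking $p = 1$, which requires $n > 4s$, one obtains the corresponding results for the Navier problem for $(-\Delta)^{2s}$, as in \cite[Theorem 1.4]{CK1}.

\noindent (2) The assumption $s < 1$ was never used. For $s = 1$ and $n \ge 3$, the argument reproves the decay of $\tv_\ep$ and the interior concentration of minimal energy solutions obtained in \cite{CK2}.
That paper proves more in two respects. It determines the blow-up rate and characterizes $x_0$.
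It also covers solutions whose energy is only asymptotically minimal, whereas \eqref{eq-comp} uses exact minimality.
\end{rmk}

\end{document}
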